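\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\w}{\omega}
\newcommand{\wstar}{\omega^*}
\newcommand{\deck}{\mathcal{D}}
\newcommand{\cat}{{}^\frown}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}

\begin{document}

\title{A short proof that $\wstar$ has a non-normal reconstruction under CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two spaces are reconstructions of each other if deleting single points from
them produces the same spaces up to homeomorphism. Pitz proved that under the
Continuum Hypothesis the complement of a $P$-point in $\wstar$ is a non-normal
reconstruction of $\wstar$, and concluded that ZFC does not decide whether
$\wstar$ is reconstructible. He extended the example to the spaces $S_\kappa$
for uncountable $\kappa=\kappa^{<\kappa}$.

We derive these examples, for all $\kappa$ at once, from two short lemmas on open
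subsets of $S_\kappa$. The proof shows that a card does not change when a
$P_\kappa$-point is deleted from it. A similar absorption argument gives a normal
space with a non-normal reconstruction in ZFC. This answers two questions of Pitz.
\end{abstract}

\maketitle

\section{Reconstruction and the space $\wstar$}

The reconstruction conjecture of Kelly and Ulam predicts that a finite graph on
three or more vertices can be recovered from its vertex-deleted subgraphs. Pitz
and Suabedissen \cite{PSrec} carried the question over to topology. The
\emph{cards} of a space $X$ are the spaces $X\setminus\{x\}$, taken up to
homeomorphism, and the set of cards is the \emph{deck} $\deck(X)$. Any space with
the same deck is a \emph{reconstruction} of $X$. One calls $X$
\emph{reconstructible} if it is its own only reconstruction, and a property
reconstructible if it passes from a space to all its reconstructions.

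Let $\wstar=\beta\w\setminus\w$. The main theorem of Pitz \cite{Pitz} says that
under the Continuum Hypothesis (CH), the space $\wstar\setminus\{p\}$ is a
non-normal reconstruction of $\wstar$ for every $P$-point $p$. The same holds for
$P_\kappa$-points in Negrepontis' space $S_\kappa$ whenever
$\kappa=\kappa^{<\kappa}$ is uncountable. Together with a consistency result of
van Douwen, Kunen and van Mill, this makes the reconstructibility of $\wstar$
independent of ZFC.

In \cite{Pitz} the two inclusions between the decks have separate proofs. One uses
quotients. The other uses a classification of the finite compactifications of all
cards, which rests on the Butterfly Lemma of Fine and Gillman \cite{FG} and on an
analysis of arbitrary clopen subsets of cards from \cite{PScomp}. Non-normality is
then proved by one method for $\wstar$, and by a longer one, modelled on Warren
\cite{Warren}, for $S_\kappa$.

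We replace these steps by two lemmas about a class of open sets, which we call
\emph{long}. The first says that every long set is homeomorphic to
$S_\kappa\setminus\{p\}$. The second says that every card has a long set as a
summand. A long set stays long when $p$ is deleted, and so
\[
S_\kappa\setminus\{p,x\}\cong S_\kappa\setminus\{x\}\qquad\text{for all }x.
\]
This gives both inclusions together and answers \cite[Question 3]{Pitz}. For
non-normality we may inspect any long set we like, and we choose one with a closed
map onto $\kappa\times(\kappa+1)$.

The ingredients have precedents. The first lemma is the standard collapse of a
$P$-set to a point; compare \cite[\S1.4]{Intro} and \cite[\S6]{Pitz}. A form of
the second is due to Comfort and Negrepontis \cite{Three} for $\wstar$, and is
obtained for $S_\kappa$ in \cite[\S4]{PScomp} at the end of the analysis mentioned
above. We get it directly, by a one-sided variant of the Fine--Gillman recursion.
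That $\wstar\setminus\{p\}$ is non-normal under CH is a theorem of Rajagopalan
\cite{Raj} and Warren \cite{Warren}. The plan of proving it through
Parovi\v{c}enko's characterisation, and of reducing all other cards to this one,
is van Mill's \cite{Easy}.

Section \ref{s:facts} lists the classical facts we quote. The two lemmas are in
Section \ref{s:long}, and Pitz's results follow in Sections \ref{s:normal} and
\ref{s:rec}. Section \ref{s:zfc}, on which nothing earlier depends, contains the
ZFC example. Section \ref{s:quest} records two open questions.

\section{What we use about $\wstar$ and $S_\kappa$}\label{s:facts}

Let $\kappa$ be an infinite cardinal with $\kappa=\kappa^{<\kappa}$; such a
cardinal is regular. An open subset of a space is \emph{small} if it is a union of
fewer than $\kappa$ clopen sets. A point is a \emph{$P_\kappa$-point} if its
neighbourhood filter is closed under intersections of fewer than $\kappa$ sets.
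For $\kappa=\w_1$ these are the $P$-points.

A \emph{$\kappa$-Parovi\v{c}enko space} is a non-empty compact zero-dimensional
Hausdorff space of weight at most $\kappa$, without isolated points, in which
\begin{itemize}
\item[(F)] disjoint small open sets have disjoint closures, and
\item[(G)] an intersection of fewer than $\kappa$ open sets is either empty or has
an interior point.
\end{itemize}
The weight is then exactly $\kappa$, since otherwise (G) would make every point
isolated. We quote three textbook facts.
\begin{enumerate}
\item Up to homeomorphism there is exactly one $\kappa$-Parovi\v{c}enko space,
called $S_\kappa$. Under CH we have $\w_1=\w_1^{<\w_1}$ and $S_{\w_1}\cong\wstar$.
See \cite{Par,Neg} and \cite[6.12]{CN}.
\item The space $S_\kappa$ has $P_\kappa$-points, and its autohomeomorphisms act
transitively on them. See \cite{Rudin} and \cite[6.17, 6.21]{CN}.
\item Every non-empty compact zero-dimensional Hausdorff space of weight at most
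$\kappa$ is a continuous image of $S_\kappa$. See \cite{Par,Neg} and
\cite[\S6]{CN}.
\end{enumerate}
Facts (1) and (2) are also quoted in \cite{Pitz}. Fact (3) is the Stone dual of the
universality of the saturated Boolean algebra of size $\kappa$, that is, of the
`forth' half of the back-and-forth argument behind (1).

From now on $S=S_\kappa$, and $p$ is an arbitrary $P_\kappa$-point of $S$. By
compactness, $S$ has only $\kappa$ clopen subsets.

\section{Long open subsets of $S_\kappa$}\label{s:long}

In this section, `clopen' and `small' refer to $S$ unless another space is named.
Call an open set $N\subseteq S$ \emph{long} if it is not closed and every small
open subset of $N$ is contained in a clopen subset of $N$. In the usual
terminology, $S\setminus N$ is a closed, non-open $P_\kappa$-set.

There are two basic examples. First, $S\setminus\{x\}$ is long precisely when $x$
is a $P_\kappa$-point. Second, the union of a strictly increasing
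$\kappa$-sequence of clopen sets is long. Indeed, each compact subset of the union
lies in a term of the sequence. So the union is not compact, and by regularity any
fewer than $\kappa$ of its clopen subsets lie in a single term.

\begin{lem}\label{unique}
Every long set is homeomorphic to $S\setminus\{p\}$.
\end{lem}

\begin{proof}
Let $X=N\cup\{\infty\}$ be the one-point compactification of a long set $N$. The
clopen sets of $X$ are the clopen sets of $S$ contained in $N$ and their
complements in $X$. They form a base of size at most $\kappa$, and $X$ has no
isolated points. Since $N$ is long, $\infty$ is a $P_\kappa$-point of $X$. By
facts (1) and (2), it is enough to check (G) and (F) for $X$.

Consider a non-empty intersection of fewer than $\kappa$ open sets of $X$. If it
contains $\infty$, then $\infty$ is an interior point. If not, it is an
intersection of fewer than $\kappa$ open subsets of $N$, and (G) for $S$ applies.

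Let $U$ and $V$ be disjoint small open sets of $X$. Choose a clopen neighbourhood
$O$ of $\infty$ in $X$ which is contained in or disjoint from each of the fewer
than $\kappa$ clopen sets making up $U$ and $V$. Then $O$ misses $U$ or $V$, so
the closures of $U$ and $V$ do not meet in $O$. Nor do they meet outside $O$,
because $U\setminus O$ and $V\setminus O$ are disjoint small open sets of $S$.
\end{proof}

\begin{lem}\label{summand}
For distinct $x,y\in S$ there is a long set $N$ with $y\in N$ and
$\overline N\setminus N=\{x\}$. In particular, $N$ is closed and open in
$S\setminus\{x\}$.
\end{lem}

\begin{proof}
If $x$ is a $P_\kappa$-point, take $N=S\setminus\{x\}$. Otherwise there is a small
open set $W$ with $x\in\overline W\setminus W$. List the clopen sets that miss $x$
as $(C_\alpha)_{\alpha<\kappa}$. We recursively choose clopen sets $D_\alpha$,
$\alpha<\kappa$, disjoint from $W$, such that
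\[
D_\beta\subsetneq D_\alpha\quad\text{and}\quad
D_\alpha\cap C_\beta\subseteq D_\beta\qquad\text{whenever }\beta<\alpha.
\]
At stage $\alpha$, the earlier choices ensure that the small open sets
\[
U=\bigcup_{\beta<\alpha}D_\beta\qquad\text{and}\qquad
V=W\cup\bigcup_{\beta<\alpha}(C_\beta\setminus D_\beta)
\]
are disjoint. As $x\in\overline V\setminus V$, neither contains $x$. By (F) and
compactness, some clopen set $A$ contains $U$ and misses $V$. By (G), the set
$S\setminus(U\cup V)$ contains a non-empty clopen set $B$. Put $D_\alpha=A\cup B$.

The set $D=\bigcup_{\alpha<\kappa}D_\alpha$ is long, and in particular not closed.
The open sets $C_\beta$ cover $S\setminus\{x\}$, and each
$D\cap C_\beta=D_\beta\cap C_\beta$ is closed. Hence
$\overline D\setminus D=\{x\}$. Finally, let $N=D\cup C$, where $C$ is a clopen set
containing $y$ but not $x$. Then $\overline N\setminus N=\{x\}$, and $N$ is long
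because $G\setminus C$ is a small subset of $D$ whenever $G$ is a small subset
of $N$.
\end{proof}

\section{Cards of $\wstar$ and $S_\kappa$ are not normal}\label{s:normal}

We recall why $\lambda\times(\lambda+1)$ is not normal for a regular uncountable
cardinal $\lambda$. If $O$ is an open set containing $\lambda\times\{\lambda\}$,
we can choose $\alpha_0<\alpha_1<\dots$ below $\lambda$ with
$(\alpha_n,\alpha_{n+1})\in O$ for all $n\in\w$. These points converge to a point
of the diagonal. So the diagonal and $\lambda\times\{\lambda\}$ are disjoint
closed sets without disjoint neighbourhoods.

\begin{thm}\label{nonnormal}
If $\kappa=\kappa^{<\kappa}$ is uncountable, then no card of $S_\kappa$ is normal.
\end{thm}

\begin{proof}
By fact (3) there is a continuous surjection $f\colon S\to(\kappa+1)^2$. The set
$N=f^{-1}(\kappa\times(\kappa+1))$ is long, being the union of the strictly
increasing clopen sets $f^{-1}([0,\alpha]\times(\kappa+1))$, $\alpha<\kappa$. Since
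$f$ is closed and $N$ is a full preimage, $f$ restricts to a closed map of $N$ onto
$\kappa\times(\kappa+1)$. Closed continuous surjections preserve normality
\cite[1.5.20]{Eng}, so $N$ is not normal. By Lemmas \ref{unique} and
\ref{summand}, every card contains a closed copy of $N$.
\end{proof}

\section{Reconstructing $\wstar$ and $S_\kappa$}\label{s:rec}

We can now prove the main theorem. It contains Theorems 6.1, 6.7 and 7.1 of
\cite{Pitz}.

\begin{thm}\label{main}
Let $\kappa=\kappa^{<\kappa}$ and let $p$ be a $P_\kappa$-point of $S_\kappa$. Then
$S_\kappa\setminus\{p,x\}\cong S_\kappa\setminus\{x\}$ for every $x\in S_\kappa$,
and $S_\kappa\setminus\{p\}$ is a non-compact reconstruction of $S_\kappa$. If
$\kappa$ is uncountable, this reconstruction is not normal, and so not paracompact.

In particular, under CH the space $\wstar\setminus\{p\}$ is a non-normal
reconstruction of $\wstar$ for every $P$-point $p$.
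\end{thm}

\begin{proof}
Let $x\neq p$. By Lemma \ref{summand} we can write $S\setminus\{x\}=R\oplus N$
with $N$ long and $p\in N$. The open set $N\setminus\{p\}$ is long too. It is not
closed, as $p$ is not isolated, and a small subset of it lies in a clopen subset of
$N$ and in a clopen subset of $S\setminus\{p\}$, hence in their intersection. By
Lemma \ref{unique},
\[
S\setminus\{p,x\}=R\oplus(N\setminus\{p\})\cong R\oplus N=S\setminus\{x\}.
\]
Thus the cards of $S\setminus\{p\}$ are exactly the spaces $S\setminus\{x\}$ with
$x\ne p$. The remaining card of $S$ is among them: it is homeomorphic to
$N\setminus\{p\}$, which is a card of $N\cong S\setminus\{p\}$. Hence
$\deck(S\setminus\{p\})=\deck(S)$. The space $S\setminus\{p\}$ is not compact, and
Theorem \ref{nonnormal} and fact (1) give the other assertions.
\end{proof}

For the other half of the independence statement we rely on the same consistency
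result as \cite{Pitz}. The deduction from it is that of \cite[\S5]{PSrec}, and is
included only for completeness.

\begin{thm}[van Douwen, Kunen and van Mill \cite{DKM}]\label{dkm}
The statement that $\wstar$ is the Stone-\v{C}ech compactification of each of its
subspaces $\wstar\setminus\{x\}$ is consistent with
$\mathrm{ZFC}+\mathrm{MA}+\mathfrak c=\w_2$. \qed
\end{thm}

\begin{thm}\label{indep}
The reconstructibility of $\wstar$ is independent of ZFC. It fails under CH, and it
is consistent with $\mathrm{MA}+\mathfrak c=\w_2$.
\end{thm}

\begin{proof}
Theorem \ref{main} deals with CH. Assume the statement in Theorem \ref{dkm}, and
let $Z$ be a reconstruction of $\wstar$. Any two points of $Z$ lie in a common
subspace $Z\setminus\{z\}$, so $Z$ is $T_1$ and these subspaces are open. It
follows that $Z$ is Hausdorff, locally compact and without isolated points.

Fix $z$ and $x$ with $Z\setminus\{z\}\cong\wstar\setminus\{x\}$. If $Z$ were not
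compact, its one-point compactification would be a compactification of
$\wstar\setminus\{x\}$ with a remainder of two points. This is impossible, as every
remainder is an image of the Stone-\v{C}ech remainder $\{x\}$ \cite[3.5.7]{Eng}. So
$Z$ and $\wstar$ are one-point compactifications of homeomorphic spaces, and
$Z\cong\wstar$.
\end{proof}

\section{Normality is non-reconstructible in ZFC}\label{s:zfc}

Theorem \ref{main} holds because every card has a non-normal summand that absorbs a
further deletion. If we do not insist on compactness, this can be arranged by hand.
The next theorem answers \cite[Question 1]{Pitz}. The construction is a variant of
the tree-like spaces which show in \cite[\S2]{PSrec} that connectedness and the
Lindel\"of property are not reconstructible.

\begin{thm}\label{zfc}
There is a $\sigma$-compact Tychonoff space with a non-normal reconstruction. Hence
neither normality nor paracompactness is reconstructible.
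\end{thm}

Let $M=\w\times\w_1\times(\w_1+1)$. This Hausdorff space is locally compact,
zero-dimensional and not normal, and $M\cong M\oplus M$. Let $H=M\cup\{\infty\}$ be
its one-point compactification, and let $T$ be the set of finite sequences of
points of $M$. We write $s\subseteq t$ if $s$ is an initial segment of $t$. For
$s\in T$ define $\pi_s\colon T\to H$ by
\[
\pi_s(t)=\begin{cases} m&\text{if } s\cat m\subseteq t,\\
\infty&\text{if $t$ does not properly extend $s$.}\end{cases}
\]
Two distinct sequences are separated by $\pi_s$, where $s$ is their longest common
initial segment. We may therefore regard $T$ as a subspace of $H^T$, with the
$\pi_s$ as coordinates. Put $L=T\setminus\{\emptyset\}$.

\begin{lem}\label{tree}
The space $T$ is $\sigma$-compact, the space $L$ is not normal, and
$(T\setminus\{s\})\oplus L\cong T\setminus\{s\}$ for every $s\in T$.
\end{lem}

\begin{proof}
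Let $T_n$ be the set of sequences of length at most $n$. Its points satisfy the
following closed conditions on $y\in H^T$:
\begin{itemize}
\item[(i)] $y_t=\infty$ whenever $t$ has length at least $n$;
\item[(ii)] $y_t=\infty$ or $y_s=m$, whenever $s\cat m\subseteq t$.
\end{itemize}
Conversely, let $y$ satisfy (i) and (ii). If all its coordinates are $\infty$, it
is the empty sequence. Otherwise take $t$ of maximal length with $y_t\ne\infty$.
Every $s$ with $y_s\neq\infty$ is an initial segment of $t$, since otherwise (ii)
would assign two values to the coordinate at which $s$ and $t$ split. By (ii)
again, $y$ is the point $t\cat y_t$ of $T_n$. So each $T_n$ is compact.

The set $T_1\cap L$ is closed in $L$, and $\pi_\emptyset$ maps it homeomorphically
onto $M$. Hence $L$ is not normal.

Write $M=M_0\oplus M_1$ with homeomorphisms $h_i\colon M\to M_i$. Applying $h_i$ to
the first entry of a sequence maps $L$ homeomorphically onto
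$\pi_\emptyset^{-1}(M_i)$: it acts as $h_i$ on the coordinate $\pi_\emptyset$ and
relabels the other non-constant coordinates. Thus $L\cong L\oplus L$, and it
remains to find a clopen copy of $L$ in $T\setminus\{s\}$.

The set $L_s=\pi_s^{-1}(M)$ of proper extensions of $s$ is open. The set
$L_s\cup\{s\}$ is closed, as it equals $T$ if $s=\emptyset$, and $\pi_r^{-1}(m)$ if
$s=r\cat m$. So $L_s$ is clopen in $T\setminus\{s\}$. The map $t\mapsto s\cat t$ is
a homeomorphism of $L$ onto $L_s$, because $\pi_{s\cat u}(s\cat t)=\pi_u(t)$ for all
$u$, and all other coordinates are constant on $L_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
Let $X=\w\times T$ and $Z=X\oplus L$. The space $X$ is $\sigma$-compact and
Tychonoff, hence paracompact and normal \cite[5.1.2, 5.1.5]{Eng}, while $Z$ is
neither. The cards of $X$ are the spaces $X\oplus(T\setminus\{s\})$ for $s\in T$.
By Lemma \ref{tree}, deleting points of the summand $X$ from $Z$ gives exactly the
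same cards.

Now delete a point $s\in L$ from $Z$. Choose a clopen set $C$ of $T$ with
$s\in C\subseteq L$, which is possible as $H^T$ is zero-dimensional. Exchanging the
summand $C$ of $T$ with the summand $C\setminus\{s\}$ of $L\setminus\{s\}$ gives
\[
T\oplus(L\setminus\{s\})\cong(T\setminus\{s\})\oplus L\cong T\setminus\{s\}.
\]
Since $X\cong X\oplus T$, the card $X\oplus(L\setminus\{s\})$ is homeomorphic to
$X\oplus(T\setminus\{s\})$. Therefore $\deck(Z)=\deck(X)$.
\end{proof}

\section{Questions}\label{s:quest}

The example of Theorem \ref{main} is compact but needs a cardinal assumption. The
example of Theorem \ref{zfc} needs no assumption but is not compact.

\begin{quest}
Does ZFC prove that some compact Hausdorff space has a non-normal reconstruction?
\end{quest}

Our proof for $\wstar$ still goes through Parovi\v{c}enko's characterisation, so it
leaves \cite[Question 2]{Pitz} untouched.

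\begin{quest}[Pitz]
Can $\wstar$ be non-reconstructible when CH fails?
\end{quest}

\end{document}
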